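\documentclass[fleqn,twoside]{article}
\usepackage{amsmath}

\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \as{\alpha_s}
\def \sst{\sin^2 \theta_W}
\def \tr{{\rm tr}\,}
\def \ite{{\it et al.}}

\title{Leakage of Beauty Between Jets and the\\
$b$ Quark Forward-Backward Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forward-backward asymmetry of $b$ quarks at the $Z$ can be defined by
counting $b$ hadrons minus $\bar b$ hadrons in each direction. For
$m_b \ll M_Z$ this quantity has been argued to be fixed by the chiral anomaly,
up to corrections proportional to the QCD $\beta$ function. A correction of
another kind is shown to arise at order $\as^3$. Pair creation between two jets
carries a net $b$ number $-10\zeta(3)\as^3/(27\pi)$ into the quark jet, whatever
its flavor, and the opposite amount into the antiquark jet. The effect is not
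suppressed by a power of $m_b/M_Z$. Its coefficient follows from an exact
solution of the massive Dirac equation in the field of two charges receding at
the speed of light. For $\as = 0.18$--$0.22$ it lowers the asymmetry by
0.3--0.6\% of its value, which exceeds the scale uncertainty quoted for the
present third-order prediction.
\end{abstract}

\section{INTRODUCTION}

Feynman suggested that the hadrons in a jet retain, on average, the quantum
numbers of the parent quark \cite{Feyn}. Farrar and Rosner soon pointed out
that they need not \cite{FR}. Charge can pass from one jet to the other through
the central rapidity plateau, in an amount which does not fall with energy.
This leakage is a feature of fragmentation models \cite{FF}, and its
consequences for sum rules have been examined by Collins and Rogers \cite{CR}.
It is generally regarded as a product of confinement, absent in perturbation
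theory.

The question bears on an old electroweak problem. Rosner's 2002 summary of
heavy flavor physics \cite{JR} reported that the forward-backward asymmetry of
$b$ quarks required $\sst = 0.23218 \pm 0.00031$, against $0.23149 \pm 0.00017$
from the overall fit. Alternatively, it required a right-handed coupling
$g_{Rb} = 0.095 \pm 0.008$ in place of 0.077. The tension remains. Lee and
Moult \cite{LM} have now proposed measuring the asymmetry through the flux of
$b$ number, and have calculated it to third order in $\as$. Their argument is
that confinement cannot create $b \bar b$ pairs, so that beauty does not leak.
A first measurement has been made with DELPHI data \cite{Ko}.

I show here that beauty does leak, at order $\as^3$, and calculate the amount.
The result is stated and compared with earlier work in Sec.\ \ref{sec:res}. The
problem is reduced to that of a fermion in an external field in Sec.\
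\ref{sec:red}, and the latter is solved in Sec.\ \ref{sec:sol}. The solution is
applied to two jets and checked in Sec.\ \ref{sec:two}. Numerical consequences
occupy Sec.\ \ref{sec:num}, and open questions Sec.\ \ref{sec:pros}.

\section{THE ASYMMETRY IN QCD}
\label{sec:res}

In lowest order the asymmetry on the $Z$ peak is \cite{JR}
\beq
A^b_{FB} = \frac{3}{4} A_b A_e~~,~~~
A_i \equiv \frac{g_{Li}^2 - g_{Ri}^2}{g_{Li}^2 + g_{Ri}^2}~~.
\label{eqn:born}
\eeq
To go further, count each final hadron at its own angle $\theta$ to the
electron beam, with weight $+1$ for a $b$ quark and $-1$ for a $\bar b$. The
resulting signed cross section $d\Sigma_b/d\cos\theta$ is proportional to
$\cos\theta$, by charge conjugation and the unit spin of the $Z$. It is
determined by the correlation function of two $Z$ currents and the current
$j^\mu = \bar b \gamma^\mu b$.

Hofman and Maldacena \cite{HM} showed that in a conformal theory such an
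asymmetry is fixed by the anomaly. The extension to QCD has been discussed in
\cite{RS,Zhang}. Let $Q$ be the total energy, $m$ the $b$ quark mass, and
$\sigma_q$ the lowest-order forward minus backward cross section for quarks of
flavor $q$. The prediction of \cite{LM} for $\Lambda_{\rm QCD} \ll m \ll Q$ is
\beq
\frac{d\Sigma_b}{d\cos\theta} = 2\cos\theta \; C_A \sigma_b~~,~~~
C_A = 1 - 16 \beta_0 \zeta(3) \left( \frac{\as}{4\pi} \right)^2 + \ldots~~,
\label{eqn:LM}
\eeq
where $\beta_0 = 11 - 2n_f/3$ and $C_A$ is the nonsinglet coefficient. Its
second-order term was found in \cite{RvN}, and its third-order term is included
in \cite{LM,Ko}. Other flavors are absent from (\ref{eqn:LM}) because the net
$b$ number of a jet is taken to equal that of its parent quark to all orders in
$\as$. This sum rule has been verified at second order \cite{pFF}.

Consider the diagrams in which $j^\mu$ lies on a quark loop containing neither
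$Z$ current. I shall call these {\it singlet} diagrams. Color conservation and
Furry's theorem require at least three gluons to be attached to the loop, so
they begin at order $\as^3$. At that order both $Z$ currents lie on a second
loop, which may have any flavor $q$. The result of this paper is that these
diagrams change (\ref{eqn:LM}) to
\beq
\frac{d\Sigma_b}{d\cos\theta} = 2\cos\theta
\Big[ C_A \sigma_b + \ell \sum_{q=u,d,s,c,b} \sigma_q \Big]~~,
\label{eqn:main}
\eeq
\beq
\ell = - \frac{\zeta(3)}{12\pi} \, \frac{d^{abc} d^{abc}}{N_c} \, \as^3
+ O(\as^4) = - \frac{10\,\zeta(3)}{27\pi} \, \as^3 + O(\as^4)~~.
\label{eqn:ell}
\eeq
This is the whole singlet contribution at order $\as^3$ in the limit
$m/Q \to 0$. It has no factor of the $\beta$ function. Corrections in powers of
$m/Q$, and the triangle diagrams with the two $Z$ currents on different loops,
are separate effects \cite{CS,Bern} which are omitted from both (\ref{eqn:LM})
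and (\ref{eqn:main}).

Conservation of $b$ number does not forbid the new term. If pairs are created
uniformly in rapidity, with the $b$ displaced on average from the $\bar b$, the
plateau stays neutral while its two ends acquire opposite charges. The nearest
earlier work is that of Catani and collaborators \cite{CC}, who found a charge
asymmetry with the same color factor in the squared amplitudes for soft
massless pairs. What is needed here is the integrated effect for massive pairs.
The argument for the infrared safety of the flux in \cite{RS} uses the symmetry
between quark and antiquark in the lowest-order emission of a soft pair, and so
does not cover this term.

\section{REDUCTION TO AN EXTERNAL FIELD}
\label{sec:red}

The reduction uses a known theorem for massless quarks and the usual
leading-power analysis of soft and collinear regions. In this section
$j^\mu_{(m)}(x)$ denotes the singlet part, at order $\as^3$, of the expectation
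value of the $b$ current after the $Z$ has decayed.

\subsection{Massless quarks}

Charge conjugation requires one $Z$ current to be vector and the other axial.
Since they lie on the same loop, the diagrams are the same as for a nonsinglet
axial current. In massless QCD the correlation function of such a current with
two vector currents, at separated points, equals its one-loop value plus
$\beta(\as)/\as$ times a term with an insertion of the gluon operator $G^2$
\cite{Crew,BKM}. The reason is that conformal symmetry allows only one tensor
structure \cite{Schr}, whose coefficient is the unrenormalized anomaly
\cite{AB}.

The one-loop term has no singlet part. The term with the insertion acquires one
at order $\as^3$, and is multiplied by $\beta(\as)/\as = O(\as)$. Therefore
\beq
j^\mu_{(0)}(x) = 0~~.
\label{eqn:zero}
\eeq
The same cancellation underlies the singlet Crewther relation, which has been
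confirmed by direct calculation \cite{BCKR}.

Equation (\ref{eqn:zero}) describes times short compared with $1/m$. Hadrons
are counted at times long compared with $1/m$, and we shall see that the two
limits do not commute.

\subsection{Transport of $b$ number}

Let $w$ be a smooth function of direction, such as $\cos\theta$, and define
$B_w(t) = \int d^3x \, w(\hat{\bf x}) \, j^0_{(m)}(t,{\bf x})$. At late times
the direction of a particle's position is that of its momentum, so
$B_w(\infty)$ is the quantity measured. It is diagonal in the total
four-momentum, and may be calculated with any convenient wave packet for the
$Z$. Choose a packet of size $d$ and a time $t_1$ such that
$1/Q \ll d \ll t_1 \ll 1/m$. By (\ref{eqn:zero}), $B_w(t_1)$ vanishes as
$m \to 0$. Current conservation then gives
\beq
B_w(\infty) = \int_{t > t_1} d^4x \,
\big[ j^\mu_{(m)} - j^\mu_{(0)} \big] \, \partial_\mu w~~,
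\label{eqn:flux}
\eeq
where (\ref{eqn:zero}) has been used again to subtract zero.

The subtraction removes all regions in which the $b$ loop is insensitive to its
mass. The remaining regions are of three kinds.

\begin{itemize}

\item The pair may be collinear, with energy $E \gg m$, along a jet or along a
radiated gluon. Its opening angle is then of order $m/E$, and so is the
difference between the weights of its two members. This region is suppressed by
a power of $m/E$.

\item One member may be soft and the other energetic. Emission of a single soft
quark is also suppressed by a power.

\item The whole loop may have momenta of order $m$. This is the leading region.
The three gluons are soft and couple eikonally to the primary $q$ and $\bar q$.
They use up all three powers of $\as$, so there is no additional hard
radiation, and the $q$ and $\bar q$ are back to back.

\end{itemize}

\subsection{Color and the field of the jets}

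When the two orientations of the $b$ loop are added, its color factor is the
symmetrized trace of three generators, $d^{abc}/4$. The ordering of the color
matrices on the primary lines is therefore irrelevant, and the three-gluon
vertex does not contribute. In a color singlet the charge of the $\bar q$ is
opposite to that of the $q$. The average of three symmetrized quark charges is
$d^{abc}/(4N_c)$.

The diagrams are thus those of an abelian theory, in which a fermion of charge
$e$ responds at third order to classical sources $\pm e'$. With
$\kappa \equiv ee'/(2\pi)$, the translation to QCD is
\beq
\kappa^3 \to (2\as)^3 \, \frac{d^{abc} d^{abc}}{16 N_c}~~.
\label{eqn:color}
\eeq

For an expectation value the appropriate field is the retarded one, which
includes both real and virtual gluons. Let the sources leave the origin along
$u, \bar u = (1,0,0,\pm 1)$. The potential vanishes outside the future light
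cone. Inside, it is
\beq
eA_\mu = \frac{ee'}{4\pi} \left( \frac{u_\mu}{u \cdot x} -
\frac{\bar u_\mu}{\bar u \cdot x} \right) = - \kappa \, \partial_\mu \eta~~,~~~
\eta \equiv \frac{1}{2} \ln \frac{t + x_3}{t - x_3}~~.
\label{eqn:A}
\eeq
This is a pure gauge, so the field strength is confined to an expanding
spherical front. Behind the front the fermion field is $e^{i\kappa\eta}$ times
a free field. The spinor components which carry current across the front are
continuous, as for the plane fronts of heavy-ion collisions \cite{SW}. The free
field is thus obtained by multiplying the incoming data on the cone by
\beq
U = e^{-i\Lambda}~~,~~~\Lambda = \kappa y~~,
\label{eqn:U}
\eeq
where $y$ is the value of $\eta$ on the cone and depends only on direction.

The front itself does not contribute to (\ref{eqn:flux}). A fermion confined to
a layer of thickness $d$ has energy $E$ of at least about $1/d$, and its mass
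enters through the phase $m^2 t/E$. The layer therefore cancels in the
subtraction for $t \ll 1/(m^2 d)$. At later times the transverse momentum
imparted by the front, of order $\kappa/t$, is much less than $m$. The
first-order flux is at most of order $dt/t$ (see Sec.\ \ref{sec:checks}), and
the third-order flux is smaller by a factor $(mt)^{-2}$. Its integral over these
times vanishes as $md \to 0$. It remains to find the flux in the interior of
the cone.

\section{A MASSIVE FERMION BEHIND THE FRONT}
\label{sec:sol}

This problem can be solved for an arbitrary function $\Lambda$ of direction. I
use quantization on hyperboloids \cite{Somm} and the Dirac eigenfunctions on
hyperbolic space \cite{CH}.

\subsection{Coordinates}

Parametrize the interior by $s > 0$, $z > 0$, and a complex number $\xi$:
\beq
t + x_3 = \frac{s}{z}~~,~~~x_1 + ix_2 = \frac{s\xi}{z}~~,~~~
t - x_3 = \frac{s(z^2 + |\xi|^2)}{z}~~.
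\eeq
Then $x^2 = s^2$, and the metric is $ds^2 - s^2 (dz^2 + |d\xi|^2)/z^2$. A
surface of fixed $s$ is a hyperbolic space $H_3$. The cone is reached as
$s,z \to 0$ with $r \equiv s/z$ fixed. On it, $\xi = e^{-y + i\phi}$ labels the
direction.

In the local frame write the free field as $s^{-3/2}\chi$. Let the Pauli
matrices $\tau_i$ act on chirality $(R,L)$ and $\sigma_i$ on spin. The Dirac
equation is
\beq
i \partial_s \chi = \left( \tau_3 D/s + m \tau_1 \right) \chi~~,
\label{eqn:dirac}
\eeq
where $D = -i\sigma \cdot \nabla$ is the Dirac operator on the unit $H_3$.
Since $w$ is independent of $s$, the interior flux is
\beq
F \equiv \int d^4x \, j^\mu \partial_\mu w = \int_0^\infty \frac{ds}{s}
\int_{H_3} \langle \chi^\dagger \tau_3 \, \sigma \cdot \nabla w \, \chi
\rangle~~.
\label{eqn:F}
\eeq
The variables separate, and we may treat the two integrals in turn.

\subsection{Spatial modes}

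The spectrum of $D$ is the real line. With $\Phi = z\varphi$, the equation
$D\Phi = \lambda\Phi$ becomes $-iz \, \sigma \cdot \partial \varphi = \lambda
\varphi$, where the derivatives are Cartesian in $(\xi_1,\xi_2,z)$. For
transverse wave vector $k = k_1 + ik_2$, the solution which decays at large $z$
is
\beq
\varphi = \sqrt{z} \, e^{i(k_1\xi_1 + k_2\xi_2)}
\begin{pmatrix} K_{1/2 - i\lambda}(|k|z) \\
-i (k/|k|) \, K_{1/2 + i\lambda}(|k|z) \end{pmatrix}~~.
\eeq
Superposing these, we may label an eigenfunction by a function $a(\xi)$ through
its behavior as $z \to 0$:
\beq
\Phi_{\lambda,a} \to \frac{z}{\sqrt{2\pi}}
\begin{pmatrix} z^{i\lambda} \, a(\xi) \\ z^{-i\lambda} \, (Sa)(\xi)
\end{pmatrix}~~.
\label{eqn:asym}
\eeq
Here $S$ multiplies the Fourier transform of $a$ by
\beq
S(k) = -i \, \frac{k}{|k|} \left( \frac{2}{|k|} \right)^{2i\lambda}
\frac{\Gamma(\frac12 + i\lambda)}{\Gamma(\frac12 - i\lambda)}~~.
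\label{eqn:S}
\eeq
This is a phase, so $S$ is unitary. The inner product of two modes is
$\delta(\lambda - \lambda') \int d^2\xi \, a'^* a$.

The kernel of $S$ at $\xi \ne \xi'$ follows from the integral
$$
\int_0^\infty dk \, k^\mu J_1(kv) =
\frac{2^\mu}{v^{\mu+1}} \, \frac{\Gamma(1 + \mu/2)}{\Gamma(1 - \mu/2)}~~,
$$
continued to $\mu = 1 - 2i\lambda$. We shall need only its modulus:
\beq
|S(\xi,\xi')|^2 = \frac{\lambda^2 + 1/4}{\pi^2 |\xi - \xi'|^4}~~.
\label{eqn:kernel}
\eeq

For two modes with the same $\lambda$, the vector $\Phi'^\dagger \sigma \Phi$
has no divergence. The matrix element of $\sigma \cdot \nabla w$ is therefore a
surface term at $z = 0$. From (\ref{eqn:asym}),
\beq
\int_{H_3} \Phi_{\lambda,a'}^\dagger \, \sigma \cdot \nabla w \,
\Phi_{\lambda,a} = \int d^2\xi \, a'^* \, \Omega a~~,~~~
\Omega = \frac{S^\dagger w S - w}{2\pi}~~,
\label{eqn:Omega}
\eeq
where $w$ now denotes multiplication by the boundary value $w(\xi)$.

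\subsection{Time dependence}

At fixed $\lambda$, Eq.\ (\ref{eqn:dirac}) describes a two-level system. Its
solutions are Hankel functions of argument $ms$:
$$
c_- = \frac{i\sqrt{\pi m s}}{2}
\begin{pmatrix} e^{-\pi\lambda/2} H^{(1)}_{1/2 + i\lambda} \\
- e^{\pi\lambda/2} H^{(1)}_{1/2 - i\lambda} \end{pmatrix}~~,~~~
c_+ = - \frac{i\sqrt{\pi m s}}{2}
\begin{pmatrix} e^{\pi\lambda/2} H^{(2)}_{1/2 + i\lambda} \\
e^{-\pi\lambda/2} H^{(2)}_{1/2 - i\lambda} \end{pmatrix}~~.
$$
At large $s$ they tend to $c_\pm = e^{\mp ims} (1, \pm 1)^T/\sqrt{2}$,
independently of $\lambda$. At small $s$ they tend to
$s^{-i\lambda\tau_3} v_\pm$, with
\beq
v_- = \begin{pmatrix} e^{i\delta} \sin\omega \\ - e^{-i\delta} \cos\omega
\end{pmatrix}~~,~~~
v_+ = \begin{pmatrix} e^{i\delta} \cos\omega \\ e^{-i\delta} \sin\omega
\end{pmatrix}~~.
\eeq
Here $\tan\omega = e^{-\pi\lambda}$, and $\delta$ is the phase of
$(2/m)^{i\lambda} \Gamma(\frac12 + i\lambda)$.

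In the Minkowski vacuum the modes $c_-$ are filled and the modes $c_+$ are
empty. The one-body density matrix, referred to $s \to 0$, is thus
$\rho = v_- v_-^\dagger$ times the identity on functions $a(\xi)$. Its
off-diagonal element is
\beq
\rho_{RL} = - e^{2i\delta} \sin\omega \cos\omega =
- \frac{e^{2i\delta}}{2\cosh\pi\lambda}~~.
\label{eqn:rho}
\eeq

Let $M(s) = \sum_\pm c_\pm v_\pm^\dagger$ be the evolution matrix. The time
integral in (\ref{eqn:F}) involves $T = \int (ds/s) \, M^\dagger \tau_3 M$.
Differentiating the two-level equation with respect to $\lambda$ gives
$$
\partial_s ( M^\dagger i \partial_\lambda M ) = M^\dagger \tau_3 M / s~~.
$$
The matrix in parentheses becomes diagonal as $s \to 0$, and tends to
$\sum_\pm v_\pm \, i\partial_\lambda v_\pm^\dagger$ as $s \to \infty$. Since
$d\omega/d\lambda = -\pi \sin\omega \cos\omega$, we obtain
\beq
T_{RL} = i e^{2i\delta} \, \frac{d\omega}{d\lambda} = i \pi \rho_{RL}~~.
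\label{eqn:T}
\eeq
At $\lambda = 0$ this reduces to $\int_0^\infty (ds/s) \sin 2ms = \pi/2$. The
diagonal elements of $T$ will not be needed.

\subsection{Effect of the front}

Near the cone a right-handed mode behaves as $s^{-i\lambda} \Phi_{\lambda,a}$.
The component which carries current into the interior is the upper one in
(\ref{eqn:asym}), proportional to $r^{-i\lambda} a$. For a left-handed mode,
$s^{i\lambda} \Phi_{\lambda,a}$, the spatial current has the opposite sign. The
entering component is then the lower one, proportional to $r^{i\lambda} Sa$.

The phase (\ref{eqn:U}) multiplies these entering components. It does not
depend on $r$, and so conserves $\lambda$. Its effect is $a \to Ua$ for
right-handed modes and $a \to S^\dagger U S a$ for left-handed ones. The
diagonal blocks of $\rho$ are multiples of the identity and are unchanged. The
only changes are
\beq
\Delta\rho_{RL} = \rho_{RL} \, ( U S^\dagger U^\dagger S - 1 )
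\label{eqn:drho}
\eeq
and its Hermitian conjugate.

For a massless fermion the two chiralities are independent, so the interior
current vanishes. Hence $F$ is already the difference required in
(\ref{eqn:flux}). For a massive fermion, however small $m$ may be, the
correlation (\ref{eqn:drho}) turns into a current once the chiralities have had
time to mix.

\subsection{The flux}

The vacuum carries no current, so (\ref{eqn:F}) becomes
$$
F = \int_{-\infty}^\infty d\lambda \; 2 \, {\rm Re} \,
\tr ( \Omega \, T_{LR} \, \Delta\rho_{RL} )~~,
$$
where the trace is over functions of $\xi$. Equations (\ref{eqn:rho}) and
(\ref{eqn:T}) give $T_{LR} \, \rho_{RL} = -i\pi/(4\cosh^2\pi\lambda)$, and the
mass has dropped out. Inserting (\ref{eqn:Omega}) and (\ref{eqn:drho}), and
using the unitarity of $S$, we have
\beq
F = \int \frac{d\lambda}{4\cosh^2\pi\lambda} \; {\rm Im} \,
\tr \big\{ [w,S] \, ( U S^\dagger U^\dagger - S^\dagger ) \big\}~~.
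\label{eqn:trace}
\eeq
With primes denoting values at $\xi'$, the trace is
$$
\int d^2\xi \, d^2\xi' \, (w - w') \, |S(\xi,\xi')|^2 \,
\big[ e^{i(\Lambda - \Lambda')} - 1 \big]~~.
$$
Now use (\ref{eqn:kernel}) and
$\int d\lambda \, (\lambda^2 + \frac14)/\cosh^2\pi\lambda = 2/(3\pi)$. The
result is
\beq
F = \frac{1}{6\pi^3} \int \frac{d^2\xi \, d^2\xi'}{|\xi - \xi'|^4} \;
(w - w') \sin (\Lambda - \Lambda')~~.
\label{eqn:general}
\eeq

We have integrated over all of $H_3$ before summing over modes. The physical
prescription is to stop at a time $t_2$, which excludes $z$ below about
$s/t_2$, and to let $t_2 \to \infty$ last. The order could matter only through
modes of large $|k|$. Such a mode extends to $z \sim 1/|k|$, and $|\nabla w| =
O(z)$. Its matrix element (\ref{eqn:Omega}) is therefore $O(1/|k|)$, with or
without the cutoff. Conjugation by $U$ shifts $k$ by the gradient of $\Lambda$,
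so by (\ref{eqn:S}) the term of order $\Lambda^n$ in (\ref{eqn:drho}) is
$O(1/|k|^n)$. The sum over modes thus behaves as $\int d^2k/|k|^{n+1}$. For
$n \ge 3$ it converges uniformly in the cutoff, and the interchange is allowed.
For $n = 1$ there is a logarithm, which has no counterpart in QCD but will
provide a check.

\section{TWO JETS}
\label{sec:two}

\subsection{The leakage}

Put $\Lambda = \kappa y$. In terms of rapidity and azimuth the measure in
(\ref{eqn:general}) is
$$
\frac{dy \, d\phi \, dy' \, d\phi'}
{4 \, [ \cosh(y - y') - \cos(\phi - \phi') ]^2}~~.
$$
Let $v = y - y'$. The azimuthal integrals give $\pi^2 \cosh v/|\sinh v|^3$ and
replace $w$ by its average $\bar w(y)$ about the jet axis. At fixed $v$,
$$
\int dy \, [ \bar w(y) - \bar w(y - v) ] = v \, (w_q - w_{\bar q})~~,
$$
where $w_q$ and $w_{\bar q}$ are the values of $w$ along the two jets. Thus
\beq
F = (w_q - w_{\bar q}) \, \ell(\kappa)~~,~~~
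\ell(\kappa) = \frac{1}{3\pi} \int_0^\infty dv \,
\frac{v \cosh v}{\sinh^3 v} \, \sin\kappa v~~.
\label{eqn:lk}
\eeq
Since this holds for every $w$, the effect is that of adding a fermion number
$\ell$ to the quark jet and $-\ell$ to the antiquark jet.

The cubic term involves
$$
\int_0^\infty dv \, \frac{v^4 \cosh v}{\sinh^3 v} =
2 \int_0^\infty dv \, \frac{v^3}{\sinh^2 v} = 3\zeta(3)~~,
$$
and equals $-\zeta(3)\kappa^3/(6\pi)$. The substitution (\ref{eqn:color}), with
$d^{abc}d^{abc} = 40/3$, gives Eq.\ (\ref{eqn:ell}). A primary $b \bar b$ pair
contributes $w_q - w_{\bar q}$ to the weighted $b$ number. Each primary flavor
therefore contributes $\ell$ times its own lowest-order asymmetric cross
section, which is Eq.\ (\ref{eqn:main}).

In the abelian problem one can sum all orders. Subtract $\kappa v$ from
$\sin\kappa v$ in (\ref{eqn:lk}), integrate by parts, and expand
$1/\sinh^2 v = 4\sum_n n e^{-2nv}$. The nonlinear part of $\ell$ is
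\beq
\ell_{\rm nl}(\kappa) = - \frac{1}{6\pi} \frac{d}{d\kappa}
\big[ \kappa^2 f(\kappa/2) \big]~~,~~~
f(x) = \sum_{n=1}^\infty \frac{x^2}{n(n^2 + x^2)}~~.
\label{eqn:all}
\eeq
Here $f$ is the function of Davies, Bethe, and Maximon \cite{DBM} which governs
Coulomb corrections to pair production by a photon.

\subsection{Checks}
\label{sec:checks}

{\it The linear term} tests the sign and normalization of (\ref{eqn:general}),
since it can be found independently from ordinary vacuum polarization. For a
vector field of mass $\mu$, the retarded potential of the sources is
(\ref{eqn:A}) multiplied by $J_0(\mu s)$. The dispersion relation for the
polarization then gives the induced current through the plane $x_3 = 0$:
\beq
j^3 = - \frac{\kappa}{12\pi^2 t} \int_0^\infty d\mu^2 \,
{\cal R}(\mu^2) \, J_0(\mu s)~~.
\label{eqn:lin}
\eeq
The spectral function ${\cal R}$ vanishes below $4m^2$ and tends to 1 at large
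$\mu$. On this plane $d^2x_\perp = \pi \, ds^2$, and Fourier inversion in two
dimensions gives $\int ds^2 \int d\mu^2 \, h(\mu^2) J_0(\mu s) = 4h(0)$.

For a massless fermion ${\cal R} = 1$. The current then lies entirely on the
front, and the flux is $-\kappa \, dt/(3\pi t)$, which is the familiar running
of the charge. The massive minus massless difference has $h = {\cal R} - 1$ and
no term concentrated on the front, as anticipated in Sec.\ \ref{sec:red}. Its
flux for $mt \gg 1$ is $+\kappa \, dt/(3\pi t)$, or
$(\kappa/3\pi) \ln (mt_2)$ in all. The linear term of (\ref{eqn:lk}) is
$(\kappa/3\pi) \int dv/v$, cut off at $v \sim z \sim 1/(mt_2)$. The two agree
in sign and coefficient.

{\it A strong source} gives a rougher test of the nonlinear part. The front
imparts momenta of order $\kappa/t$. For $\kappa \gg 1$ one therefore expects
massless screening to continue until $t \sim \kappa/m$ instead of $t \sim 1/m$.
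The additional flux would be $-(\kappa/3\pi) \ln\kappa$. This is the
large-$\kappa$ limit of (\ref{eqn:all}), since $f(x) \sim \ln x$.

\section{NUMERICAL CONSEQUENCES}
\label{sec:num}

On the $Z$ peak $\sigma_q \propto g_{Lq}^2 - g_{Rq}^2$. For $\sst = 0.2315$
this is 0.1728 for $d,s,b$ and 0.0957 for $u,c$. All five flavors have the same
sign, so the leakage is magnified by $\sum_q \sigma_q/\sigma_b = 4.11$. With
$\ell = -0.1417\,\as^3$,
\beq
\delta A^b_{FB} / A^b_{FB} = - 0.582 \, \as^3 \simeq - 18 \, (\as/\pi)^3~~.
\label{eqn:num}
\eeq

A leading-order calculation does not fix the scale of $\as$. Vacuum
polarization on the gluon lines makes $\kappa$ a function of $s$, proportional
to $\as(1/s)$, and the transport takes place at $s \sim 1/m$. I therefore
expect a scale between $m_b$ and $2m_b$ to be appropriate, but this is an
estimate. Table 1 shows both choices, as well as $M_Z$. The last two columns
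use $d\ln A^b_{FB}/d\sst = -54$ and $\partial \ln A_b/\partial g_{Rb} = -1.73$,
which follow from (\ref{eqn:born}).

\begin{table}[h]
\caption{Effect of the leakage on the $b$ flux asymmetry. The last two columns
give the change in either parameter when it is extracted from a fixed measured
asymmetry.}
\begin{center}
\begin{tabular}{c c c c c} \hline \hline
Scale & $\as$ & $\delta A^b_{FB}/A^b_{FB}$ & $\delta\sst$ & $\delta g_{Rb}$ \\
\hline
$M_Z$  & 0.118 & $-0.10\%$ & $-1.8 \times 10^{-5}$ & $-0.0006$ \\
$2m_b$ & 0.18  & $-0.34\%$ & $-6.3 \times 10^{-5}$ & $-0.0020$ \\
$m_b$  & 0.22  & $-0.62\%$ & $-11 \times 10^{-5}$  & $-0.0036$ \\
\hline \hline
\end{tabular}
\end{center}
\end{table}

For comparison, the second-order term in (\ref{eqn:LM}) is $-1.3\%$, and the
scale uncertainty assigned in \cite{Ko} to the third-order prediction is
$\pm 4.6 \times 10^{-5}$ in $\sst$. At the expected scales the new term exceeds
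that uncertainty. It is far below the present experimental error of 0.002 for
the flux method, but will be needed at a high-luminosity $Z$ factory.

The shift is in the direction which would reduce the discrepancy noted in
\cite{JR}, though it is at most about a fifth as large. The LEP measurements
used the thrust axis and various charge estimators, so Eq.\ (\ref{eqn:num})
cannot be applied to them directly.

The derivation holds for any heavy flavor. For charm the magnification is 7.42,
giving $\delta A^c_{FB}/A^c_{FB} = -1.05\,\as^3$. This is $-1.6\%$ for
$\as = 0.25$ and $-4.5\%$ for $\as = 0.35$. Higher orders and corrections in
$\Lambda_{\rm QCD}/m_c$ may well be substantial here.

\section{PROSPECTS}
\label{sec:pros}

The flux of a heavy flavor remains calculable in perturbation theory, but at
third order it depends on the asymmetries of all the flavors produced. Several
questions are left open.

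(1) Can Eq.\ (\ref{eqn:ell}) be confirmed diagram by diagram? It predicts the
sum of two third-order singlet first moments: that of the massless coefficient
function, and that of the fragmentation function for $q \to b$ minus
$q \to \bar b$. Only the sum has been determined here. The argument about the
scale of $\as$ suggests that it resides in the second.

(2) What is the term of order $\as^4$? It is needed to narrow the range in
Table 1.

(3) How much of the effect survives in a tagged sample? Three quarters of it
comes from events whose primary quarks are not $b$'s, which an analysis may
treat as background.

(4) What happens with more than two jets? Equation (\ref{eqn:general}) holds for
an arbitrary phase $\Lambda$, and should provide a starting point for the flow
of heavy flavor in hadron collisions.

\end{document}
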